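# Exact Overshoot in an Attractive Level Gas between Poisson and Gauss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a gas of levels whose pair potential has the logarithmic repulsion of the Gaussian unitary ensemble (GUE) at short range and an inverse-square attraction at long range. Gaudin's gas and the "anti-screened" gas of Hasegawa, Li, Ma and Hu lie on the boundary of the family. For real parameters we obtain the form factor exactly, as an expectation over a birth–death process, and prove that it interpolates between Poisson and GUE. At every density the two-level correlation function exceeds unity at all large distances, with an explicit amplitude, so that the number variance turns from concave to convex. The same law for the number variance holds for complex conjugate parameters, which regularize the anti-screened potential. There is no phase transition inside the family.

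PACS numbers: 05.45.Mt, 05.20.-y, 02.50.-r

Level statistics intermediate between Poisson and Wigner–Dyson [1] are commonly modelled in two ways. One perturbs a random diagonal matrix by a Gaussian matrix, or one modifies the pair potential of Dyson's level gas. The first approach is well developed. Its unitary two-level function $X_2(r)$ is known exactly [2–5], and recent work treats counting statistics [6]. This function overshoots unity.

Hasegawa, Li, Ma and Hu [7] pointed out that the overshoot produces an inflection point of the number variance. They ascribed it to a long-range attraction between levels, an effect discussed earlier for disordered metals [8]. As a model they proposed the potential $\phi(r)=\frac12\log|1+1/(\mu r^2)|$ with $\mu<0$, and they expected a phase transition. Their argument rests on the Mayer function, that is, on the low-density limit. They do not compute the correlations of their gas. For $\beta\ge2$ the gas is in fact not normalizable, because $e^{-\beta\phi}$ has a singularity of order $\beta/2$ at $r=|\mu|^{-1/2}$.

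The known solvable interpolating gases, such as Gaudin's [9] and the short-range plasma [10], are repulsive. For a potential with a power-law tail, liquid theory predicts that $X_2-1$ behaves as $-\chi^2\beta\phi$, where $\chi$ is the compressibility, and this has been proved at small activity [11]. The approach to GUE, however, takes place at large density. Here we solve an attractive gas at all densities. Two preliminaries fix the notation.

**1. Number variance curve.** Place the levels $x_1,\dots,x_N$ on a ring of length $L$, with $N$ fluctuating, and put

$$\epsilon=2\pi/L,\qquad \zeta_j=e^{i\epsilon x_j},\qquad p_k=\sum_j\zeta_j^k .$$

Define $S_L(k)=\langle|p_k|^2\rangle/L$ for $k\ne0$, and $S_L(0)={\rm Var}(N)/L$. If $\rho_L$ is the density, the variance of the number of levels in an arc of length $s$ satisfies

$$\Sigma_L^2(s)=\frac\epsilon\pi\sum_{k\in\mathbb Z}S_L(k)\frac{1-\cos\epsilon ks}{(\epsilon k)^2},\qquad \frac{d^2\Sigma_L^2}{ds^2}=2\rho_L^2\,[X_{2,L}(s)-1].\tag{1}$$

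An overshoot is therefore a convex portion of the curve.

**2. Joint distribution of the levels.** We take the pair Boltzmann factor

$$W(r)=\frac{r^2\,[r^2+(a+b)^2]}{(r^2+a^2)(r^2+b^2)}=1+\frac{ab\,(2r^2-ab)}{(r^2+a^2)(r^2+b^2)} .\tag{2}$$

On the *real branch*, $a,b>0$. On the *complex branch*, $a=\bar b=\eta+i\gamma$ with $\eta>0$. In both cases the potential $-\log W$ is negative exactly for $r^2>ab/2$, and its tail is $-2ab/r^2$.

Both potentials of Ref. [7] arise as limits:

- For $b\to\infty$, $W\to e^{-2\phi}$ with $\mu=a^{-2}$. This is Gaudin's gas.
- For $\eta\to0$, $W\to e^{-4\phi}$ with $\mu=-\gamma^{-2}$. This is the anti-screened gas at $\beta=4$.

Put $q=e^{-\epsilon a}$ and $t=e^{-\epsilon b}$. Periodizing (2) by the product formula for the sine gives the grand canonical weight

$$\frac{z^N}{N!}\left[\frac{1-qt}{(1-q)(1-t)}\right]^N\prod_{j\ne k}\frac{(1-\zeta_j/\zeta_k)(1-qt\,\zeta_j/\zeta_k)}{(1-q\,\zeta_j/\zeta_k)(1-t\,\zeta_j/\zeta_k)}\prod_j\frac{dx_j}L,\qquad 0<z<1 .\tag{3}$$

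This weight is known from instanton counting [12], where its Mayer expansion has been studied [13]. Felder and Müller-Lennert [14] treated it as a gas on both branches, with $N\to\infty$ at fixed $q,t$. Its normalization is also known [14–16]:

$$\Xi=\frac1{(z;q)_\infty\,(zt;t)_\infty},\qquad (x;q)_n=\prod_{r=0}^{n-1}(1-xq^r).\tag{4}$$

Hatsuda [16] derived it, together with finite-$N$ averages of elementary symmetric functions, by a polynomial expansion that we also use. We know of no earlier determination of the correlations at fixed density, where $N\to\infty$ and $q,t\to1$ together.

Let $u=2\pi ab/(a+b)$. Expanding $\log\Xi$ in $z$ shows that $L^{-1}\log\Xi\to{\rm Li}_2(z)/u$, locally uniformly in $|z|<1$. The density $-u^{-1}\log(1-z)$ takes every positive value once. A change of density amounts to a rescaling of $a$ and $b$, so we work at unit density. Then

$$z=1-e^{-u},\qquad m_*:=\frac z{1-z}=e^u-1,\qquad \chi:=\lim_{L\to\infty}S_L(0)=\frac{e^u-1}u .\tag{5}$$

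We state our conclusions before deriving them. On the real branch, let $(n_\tau,m_\tau)$ be the Markov process on $\{1,2,\dots\}\times(0,m_*]$ with generator

$$\begin{aligned}\mathcal GF={}&-\frac{b\,m(1+m)}n\,\partial_mF+a\,m(n+1)\,[F(n+1,m)-F(n,m)]\\&+a(1+m)(n-1)\,[F(n-1,m)-F(n,m)]\end{aligned}\tag{6}$$

and initial law

$$\Pi=\frac1{2\pi a}\sum_{n\ge1}\frac{z^n}n\,\delta_{(n,m_*)}+\frac1{2\pi b}\,\delta_{n=1}\,\frac{dm}{1+m}\Big|_{0<m<m_*} .\tag{7}$$

The mass of $\Pi$ is the density, which is one. Put $f(n,m)=(1+m)\mathbf 1_{n=1}$.

**Theorem 1 (form factor).** *On the real branch $S_L(k)$ is bounded uniformly in $k$ and large $L$. As $L\to\infty$ with $\epsilon k\to\tau\ge0$, it converges to*

$$S(\tau)={\bf E}\,f(n_\tau,m_\tau).\tag{8}$$

*Consequently $\Sigma^2_L\to\Sigma^2$ pointwise and $X_{2,L}\to X_2$ as distributions, where*

$$\Sigma^2(s)=\frac2\pi\int_0^\infty S(\tau)\frac{1-\cos\tau s}{\tau^2}d\tau,\qquad X_2(r)=1+\frac1\pi\int_0^\infty[S(\tau)-1]\cos\tau r\,d\tau .\tag{9}$$

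**Theorem 2 (overshoot at every density).**

*(a) On the real branch $X_2$ is continuous, $X_2(0)=0$, and for large $r$ and $s$*

$$X_2(r)=1+\frac{2ab\chi^2}{r^2}+O(r^{-4}),\qquad \Sigma^2(s)=\chi s-4ab\chi^2\log s+{\rm const}+O(s^{-2}).\tag{10}$$

*Thus $\Sigma^2$ is strictly concave for small $s$ and strictly convex for all large $s$.*

*(b) On the complex branch there is a constant $C$ such that*

$$\limsup_{L\to\infty}\big|\Sigma_L^2(s)-\chi s+4ab\chi^2\log s\big|\le C\qquad\text{for all }s\ge1 .\tag{11}$$

*There is also $K>1$ such that, for each $R\ge1$ and all large $L$, $X_{2,L}$ exceeds one somewhere in $[R,KR]$.*

**Theorem 3 (Poisson and Gauss).** *Consider the real branch. If $\min(a,b)\to0$, then $S\to1$ uniformly. If $\min(a,b)\to\infty$, then $X_2(r)\to1-(\sin\pi r/\pi r)^2$ as a distribution, and $\Sigma^2(s)$ tends to the GUE number variance for each $s$.*

The derivation has three aspects: an exact formula on the ring, its thermodynamic limit, and its continuation to the complex branch.

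**1st aspect: the finite ring.** Let $P_\lambda$ be the Hall–Littlewood polynomial in $\zeta_1,\dots,\zeta_N$ with parameter $q$. Let $\nu_j$ be the number of parts of $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$ equal to $j\ge0$. We use three standard facts [17, III.4, III.5, VI.9]. They extend analytically to complex $|q|<1$.

(i) The polynomials $\Phi_\lambda=P_\lambda\prod_{j\ge0}(q;q)_{\nu_j}^{1/2}$ are orthonormal for the bilinear form $\int F(\zeta)G(1/\zeta)\,d\omega_N$, where

$$d\omega_N=\frac1{N!\,(1-q)^N}\prod_{j\neq k}\frac{1-\zeta_j/\zeta_k}{1-q\zeta_j/\zeta_k}\prod_j\frac{dx_j}L .$$

(ii) The Cauchy identity reads

$$\prod_{j,k}\frac{1-qt\zeta_j/\zeta_k}{1-t\zeta_j/\zeta_k}=\sum_\lambda\frac{t^{|\lambda|}}{(q;q)_{\nu_0}}\Phi_\lambda(\zeta)\Phi_\lambda(1/\zeta).$$

(iii) The Pieri rule expands $P_\lambda\prod_i\frac{1-qy\zeta_i}{1-y\zeta_i}$ over those $P_\kappa$ for which every difference of column lengths $\theta_j=\kappa'_j-\lambda'_j$ is 0 or 1. The coefficient is $y^{\sum\theta_j}\prod(1-q^{\nu_j(\kappa)})$, the product running over $j\ge1$ with $(\theta_j,\theta_{j+1})=(1,0)$.

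By (ii), the weight (3) is a mixture of the normalized weights $\Phi_\lambda(\zeta)\Phi_\lambda(1/\zeta)\,d\omega_N$. In this mixture the $\nu_j$ are independent, with weights

$$z^{\nu_0}/(q;q)_{\nu_0},\qquad w_j^{\nu_j}\quad(j\ge1),\qquad w_j=zt^j .\tag{12}$$

Summing them gives (4). For complex $q,t$ these weights are complex but absolutely summable.

Identify $\Phi_\lambda$ with $\bigotimes_j|\nu_j\rangle$, and introduce $q$-boson operators [18]

$$c|\nu\rangle=\sqrt{1-q^\nu}\,|\nu-1\rangle,\qquad c^\dagger|\nu\rangle=\sqrt{1-q^{\nu+1}}\,|\nu+1\rangle .$$

Set $\theta_0=0$. Then (iii) says that site $j$ is acted on by $c$ if $(\theta_j,\theta_{j+1})=(0,1)$, by $c^\dagger$ if it is $(1,0)$, and by the identity otherwise. From $cc^\dagger-qc^\dagger c=1-q$ we get

$$(1+\xi c)(c^\dagger+q\xi)=(c^\dagger+\xi)(1+q\xi c).\tag{13}$$

We now apply the fusion procedure [19]. Multiply $J$ Pieri operators with arguments $y,qy,\dots,q^{J-1}y$. At one site, fix the $J$ incoming variables $\theta_j$. Sum over the outgoing ones, giving weight $q^r\xi$ to an outgoing 1 in factor $r$.

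The result is an ordered product of terms $1+q^r\xi c$ (incoming 0) and $c^\dagger+q^r\xi$ (incoming 1). By (13) it depends only on the number $n$ of incoming 1's. With $\alpha=q^J$ it equals

$$\sum_{n'}\xi^{n'}V_{nn'}(\alpha):=\prod_{r=0}^{n-1}(c^\dagger+q^r\xi)\;\frac{(-q^n\xi c;q)_\infty}{(-\alpha\xi c;q)_\infty}.\tag{14}$$

Summing site by site from the right, we obtain the operator identity

$$\prod_i\frac{1-\alpha y\zeta_i}{1-y\zeta_i}=\sum_{n_0=0,\;n_1,n_2,\ldots\ge0}y^{\sum n_j}\bigotimes_{j\ge0}V_{n_jn_{j+1}}(\alpha).\tag{15}$$

Each coefficient of $y^k$ is a polynomial in $\alpha$, so (15) holds for all $\alpha$.

Apply $-\partial_\alpha$ at $\alpha=1$. The left side becomes $\sum_{k\ge1}p_ky^k$. For $n\ge1$, the $q$-binomial theorem gives

$$V_{0n}(1)=0,\qquad -V_{0n}'(1)=\frac{(-1)^{n-1}c^n}{1-q^n}.$$

Hence only sequences $(n_j)$ with a single excursion from zero survive. Write $V_{nn'}=V_{nn'}(1)$, and note that $V_{n0}=(c^\dagger)^n$. For $k\ge1$ we find

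$$p_k=\sum_{j\ge0}\ \sum_{n_1+\dots+n_l=k}\frac{(-1)^{n_1-1}}{1-q^{n_1}}\,(c^{n_1})_j\,(V_{n_1n_2})_{j+1}\cdots(V_{n_{l-1}n_l})_{j+l-1}\,(c^{\dagger\,n_l})_{j+l}.\tag{16}$$

Here $l\ge1$, all $n_i\ge1$, and outer subscripts denote sites.

Define $v_{nn'}$ by $V_{nn'}|\nu\rangle=v_{nn'}(\nu)|\nu+n-n'\rangle$. Expanding (14) in $q$-binomial coefficients gives

$$v_{nn'}(\nu)=\sum_{h-i=n'-n}(-1)^hq^{\binom{n-i}2}\binom ni_q\binom{n+h-1}h_q\,\langle\nu+i-h|(c^\dagger)^ic^h|\nu\rangle .\tag{17}$$

The following identity is what makes the gas solvable.

**Lemma 1.** *For $0<q<1$ and $n\ge1$,*

$$\sum_{n'\ge1}(1-q^{n'})\,v_{nn'}(\nu)^2=1-q^n .$$

*Proof.* We work on finite combinations of the orthonormal vectors $|\nu\rangle$. Let $D(\xi)=(1+\xi c)^{-1}$ and $B(\xi)=(c^\dagger+\xi)D(\xi)$. By (13), $D(\xi)B(\xi)=B(q\xi)D(\xi)$. By induction, (14) at $\alpha=1$ equals $B(\xi)^n$. Hence for real $\xi$,

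$$\|B(\xi)^n|\nu\rangle\|^2=\sum_{n'\ge0}\xi^{2n'}v_{nn'}(\nu)^2 .\tag{18}$$

Let $\hat\nu$ be the number operator. Since

$$(c+\xi)(c^\dagger+\xi)-(1+\xi c^\dagger)(1+\xi c)=(\xi^2-q)q^{\hat\nu},$$

every vector $g$ satisfies

$$\|B(\xi)g\|^2=\|g\|^2+(\xi^2-q)\,\|q^{\hat\nu/2}D(\xi)g\|^2 .$$

In particular $B(\sqrt q)$ is an isometry. Put $G=q^{\hat\nu/2}D(1)$. Then

$$GB(1)=q^{\hat\nu/2}B(q)D(1)=\sqrt q\,B(\sqrt q)\,G .$$

Iterating the last two formulas gives $\|B(1)^ng\|^2=\|g\|^2+(1-q^n)\|Gg\|^2$. Finally,

$$\|G|\nu\rangle\|^2=(q;q)_\nu\sum_{i=0}^\nu\frac{q^i}{(q;q)_i}=1,$$

because the sum telescopes. Now subtract (18) at $\xi=\sqrt q$ from (18) at $\xi=1$. ∎

Different terms of (16) send $\Phi_\lambda$ to different basis vectors. So $\langle|p_k|^2\rangle$ is the sum of the squared matrix elements, averaged with (12). Define

$$M_w(n,n')=(1-w)\sum_\nu w^\nu v_{nn'}(\nu)^2,\qquad Q_w(n,n')=\frac{1-q^{n'}}{1-q^n}M_w(n,n'),$$

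$$e_n(w)=\frac{(q;q)_{n-1}}{(qw;q)_n},\qquad \sigma_0(n)=\frac{z^n}{1-q^n},\qquad\sigma_j(n)=w_j^n\,e_n(w_j)\quad(j\ge1).$$

The $q$-binomial theorem gives the averages at the two ends of an excursion:

- The squared element of $c^n$ averages to $z^n$ at site 0.
- At a site $j\ge1$ it averages to $(1-q^n)\sigma_j(n)$.
- The squared element of $(c^\dagger)^n$ at a site $j\ge1$ averages to $(1-q^n)e_n(w_j)$.

Therefore, exactly and on both branches,

$$S_L(k)=\frac1L\sum_{j\ge0}\ \sum_{n_1+\dots+n_l=k}\sigma_j(n_1)\prod_{i=1}^{l-1}Q_{w_{j+i}}(n_i,n_{i+1})\;e_{n_l}(w_{j+l}).\tag{19}$$

**2nd aspect: the thermodynamic limit.** In this part $a,b>0$. By Lemma 1, $Q_w$ is then a stochastic matrix on $\{1,2,\dots\}$.

*Proof of Theorem 1.* Read (19) as a Markov chain. It stays in the state $(n_i,w_{j+i})$ for a time $\epsilon n_i$, and then moves according to $Q_{w_{j+i}}$. We set $m=w/(1-w)$.

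For $n\ge2$ we have $0\le e_n(w)\le(1-q)/(1-z)^2=O(\epsilon)$, while $e_1(w)=1/(1-qw)$. It follows that the initial weights $\sigma_j(n)/L$ converge weakly, together with their total mass, to (7). The first part of (7) comes from $j=0$. The second is the limit of the Riemann sum over $j\ge1$ with $n=1$.

The same bounds show that $S_L(k)$ is uniformly bounded and that terms with $n_l\ge2$ contribute $O(\epsilon)$. The remaining terms give the expectation of $\mathbf 1_{n=1}/(1-qw)$ in the state occupied just before time $\epsilon k$. This function tends uniformly to $f$.

Fix $n$. Up to errors $\epsilon^2$ times a polynomial in $\nu$, Eq. (17) gives

$$v_{n,n+1}^2=\epsilon an^2\nu,\qquad v_{n,n-1}^2=\epsilon an^2(\nu+1),\qquad v_{nn}^2=1-\epsilon a[n(n-1)+2n^2\nu].$$

Hence, uniformly in $0\le w\le z$,

$$Q_w(n,n+1)=\epsilon n\,a\,m(n+1)+O(\epsilon^2),\qquad Q_w(n,n-1)=\epsilon n\,a(1+m)(n-1)+O(\epsilon^2).$$

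These two entries and $Q_w(n,n)$ add up to $1+O(\epsilon^2)$, so all other moves have total probability $O(\epsilon^2)$. During a step of duration $\epsilon n$, $\log w$ decreases by $\epsilon b$. These are the jump rates and the drift in (6).

For a given finite sequence of up and down jumps, the sum over the jump times is a Riemann sum. It converges to the corresponding integral for the process (6). That process has rates at most linear in $n$, so it does not explode, and the probabilities of the finite sequences add up to one. The state at time $\epsilon k$ therefore converges in law, which proves (8).

Equation (9) follows from (1) by dominated convergence. The integrability of $S-1$ is shown next. ∎

This proof did not use the relation (5) between $z$ and $u$. For arbitrary $z$, the limit of (19) is (8) with $\Pi$ left unnormalized.

*Proof of Theorem 2(a).* The function $\mathcal G^jf$ is a polynomial in $m$ and vanishes for $n>j+1$. So $S$ is smooth on $[0,\infty)$, with $S^{(j)}(\tau)={\bf E}\,\mathcal G^jf(n_\tau,m_\tau)$. The point $(1,0)$ is absorbing and $f(1,0)=1$. Hence

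$$|S^{(j)}(\tau)-\delta_{j0}|\le C_j\,{\bf E}\,[m_\tau+n_\tau-1].\tag{20}$$

Since $\mathcal Gn^p=-ap\,n^p+O(n^{p-1})$, every moment of $n_\tau$ is bounded uniformly in $\tau$. Let $\bar n$ be the time average of $n$ over $[0,\tau]$. By Jensen's inequality,

$$\frac{m_\tau}{1+m_\tau}\le\exp\Big(-b\int_0^\tau\frac{d\tau'}{n_{\tau'}}\Big)\le e^{-b\tau/\bar n}\le p!\Big(\frac{\bar n}{b\tau}\Big)^p .$$

Thus ${\bf E}m_\tau$ decays faster than any power of $\tau$. So does ${\bf E}(n_\tau-1)$, because

$$\mathcal G(n-1)=-a(n-1)+2am .\tag{21}$$

We may therefore integrate (9) by parts repeatedly, which gives

$$X_2(r)=1-\frac{S'(0)}{\pi r^2}+O(r^{-4}).$$

Now $\mathcal Gf(1,m)=-(2a+b)m(1+m)$ and $\mathcal Gf(2,m)=a(1+m)^2$. Integrating $f$ and $\mathcal Gf$ against (7), with $z(1+m_*)=m_*$, we find

$$S(0)=\frac{m_*}{2\pi}\Big(\frac1a+\frac1b\Big)=\chi,\qquad S'(0)=-\frac{m_*^2}{2\pi}\Big(2+\frac ba+\frac ab\Big)=-2\pi ab\chi^2 .\tag{22}$$

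This proves the first formula of (10). The second follows by integrating $d^2\Sigma^2/ds^2=2(X_2-1)$ twice, since $d\Sigma^2/ds\to S(0)$.

It remains to find $X_2(0)$. Let $H_n=\sum_{i=1}^n1/i$. Direct substitution in (6) shows that

$$\psi=\frac{H_{n-1}}a+\frac{\log(1+m)}b\quad\text{satisfies}\quad\mathcal G\psi=f-1 .$$

Consequently

$$\Psi(\tau):={\bf E}\psi_\tau=\int_\tau^\infty[1-S(\tau')]\,d\tau' .\tag{23}$$

Using $\sum_nH_{n-1}z^n/n=u^2/2$, we get $\Psi(0)=\frac{u^2}{4\pi}(1/a+1/b)^2=\pi$. By (9), $X_2(0)=0$. ∎

Two checks of (8) are available. Its term of order $z^2$ reproduces the Fourier transform of $W-1$. Also, if births are switched off and the second part of (7) is dropped, as happens for $b\to\infty$, it becomes

$$-\frac{\log[1-z(1-e^{-a\tau})]}{u\,(1-e^{-a\tau})},$$

which is Gaudin's form factor.

*Proof of Theorem 3.* The gas is symmetric in $a$ and $b$, so we may assume $b\le a$. Then $\pi b\le u\le2\pi b$.

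Suppose first that $b\to0$. Then $m_*\to0$, and ${\bf E}(n_0-1)\le\chi-1\to0$. Since $|f-1|\le m+n-1$, Eq. (21) gives $|S-1|\le\chi-1+3m_*\to0$.

Now let $b\ge1$. The function

$$\Lambda=\frac{H_n}a+\frac{\log m}b\quad\text{satisfies}\quad\mathcal G\Lambda=-1 .$$

So $\Lambda_\tau=\Lambda_0-\tau+\mathcal M_\tau$, where $\mathcal M$ is a martingale. We need three estimates, all with absolute constants.

First, the predictable quadratic variation of $\mathcal M$ grows at a rate at most $(1+2m/n)/a$. Along every path, $\int(m/n)\,d\tau\le b^{-1}\log(1+m_*)\le2\pi$. Hence

$${\bf E}\mathcal M_\tau^2\le(\tau+4\pi)/a .$$

Second, put $Y=n/(1+m)$. Then $\mathcal GY\le a(3-Y)$ and ${\bf E}Y_0\le3$, so ${\bf E}Y_\tau\le3$. Treating $m\ge1$ and $m<1$ separately gives $|\psi-\Lambda_+|\le(2+2Y)/b$, where $\Lambda_+=\max(\Lambda,0)$. Hence

$$|\Psi(\tau)-{\bf E}(\Lambda_\tau)_+|\le8/b .$$

Third, we determine the initial law. The variable $\psi_0$ has density $1/2\pi$ on $[0,u/b]$, followed by atoms at the points $u/b+H_{n-1}/a$. The mass of each atom is at most $1/2\pi$ times the distance to the next one, and these distances are at most $1/a$. So $\psi_0+1/a$ stochastically dominates a uniform variable $U$ on $[0,2\pi]$. Since ${\bf E}\psi_0=\pi={\bf E}U$, the monotone coupling has ${\bf E}|\psi_0-U|\le2/a$. Moreover, by (7),

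$${\bf E}|\psi_0-\Lambda_0|\le\frac1a+\frac1b\,{\bf E}\log(1+1/m_0)=O(1/b).$$

Together with ${\bf E}(U-\tau)_+=(2\pi-\tau)_+^2/4\pi$, the three estimates give

$$\Big|\Psi(\tau)-\frac{(2\pi-\tau)_+^2}{4\pi}\Big|\le C\sqrt{\frac{1+\tau}b}.\tag{24}$$

By (23), $S(|\tau|)$ tends to the GUE form factor $\min(|\tau|/2\pi,1)$ as a tempered distribution. Fourier transformation gives the limit of $X_2$. Since $X_2\ge0$, the convergence extends to continuous test functions of compact support. The test function $(s-|r|)_+$ gives the limit of $\Sigma^2(s)$. ∎

**3rd aspect: the anti-screening branch.** For complex parameters $Q_w$ is no longer stochastic, and we need a substitute for Lemma 1. Keep $z$ fixed. The right side of (19) is then analytic in $(a,b)$ for ${\rm Re}\,a>0$, ${\rm Re}\,b>0$.

**Lemma 2.** *For each compact subset of this domain there is $\tau_0>0$ such that (19) is uniformly bounded for $0<\epsilon k\le\tau_0$.*

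*Proof.* The constants below depend only on $z$ and the compact set. We have $|1-q^i|\le\epsilon|a|i$, and the $q$-binomial coefficients are bounded in modulus by the ordinary ones. So the term $(i,h)$ of (17) vanishes for $\nu<h$, and otherwise has modulus at most

$$x_{ih}(\nu)=\binom ni\binom{n+h-1}h(\epsilon|a|)^{(i+h)/2}\,\frac{\sqrt{\nu!\,(\nu-h+i)!}}{(\nu-h)!}.$$

From $\sum_pz^p\binom{p+h}h\binom{p+i}i\le(1-\sqrt z)^{-i-h-2}$ we obtain

$$d_{ih}:=\sum_\nu z^\nu x_{ih}^2\le C\,\frac{(C\epsilon n^2)^i}{i!}\times\begin{cases}(C\epsilon n^2)^h/h!,&h\le n,\\ (C\epsilon)^h\,h!,&h>n.\end{cases}$$

Only $h\le n'\le k$ occurs, so $h!\le k^{h-1}$ for $h\ge1$. For small $\tau_0$ it follows that

$$\sum_{(i,h)\ne(0,0)}2^{i+h}d_{ih}+\sum_{1\le i\le n}d_{ii}^{1/2}\le C\,(e^{C\epsilon n^2}-1).$$

The term $(0,0)$ alone contributes $q^{n(n-1)}$ to $M_w(n,n)$, and this has modulus at most one. Its cross terms with the others are controlled by the second sum above. All remaining terms are controlled by the first sum, through the Cauchy–Schwarz inequality. Thus, for $|w|\le z$ and $1\le\xi\le2$,

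$$\sum_{n'=1}^k|M_w(n,n')|\,\xi^{n'-n}\le1+C(e^{C\epsilon n^2}-1)\le e^{C_1\epsilon n^2}.\tag{25}$$

Consider the sequences that start at $n$ and have sum $k'\le k$. We claim that the sum of $\prod|M|$ over them is at most $e^{C_1\epsilon nk'}$. This is clear for $k'=n$. The inductive step is (25) with $\xi=e^{C_1\epsilon(k'-n)}$, which is at most 2 for small $\tau_0$.

The other factors of (19) are bounded as follows. Passing from $\prod M$ to $\prod Q$ costs $|1-q^{n_l}|/|1-q^{n_1}|\le Cn_l$. If $|a|\tau_0\le1-z$, then

$$n\,|e_n(w)|\le\frac{(\epsilon|a|)^{n-1}n!}{(1-z)^n}\le\frac1{1-z}\qquad(n\le k).$$

Finally, $L^{-1}\sum_j|\sigma_j(n)|\le Cz^n$. So (19) is bounded by $C\sum_n(ze^{C_1\tau_0})^n$, which is finite for small $\tau_0$. ∎

*Proof of Theorem 2(b).* The polynomial $\mathcal G^jf$ has degree at most $j+1$ in $m$ and vanishes for $n>j+1$. Measure it by the maximum over $n$ of the sum of the moduli of its coefficients. One further application of $\mathcal G$ multiplies this norm by at most $C(j+2)$. Hence $|\mathcal G^jf|\le C^{j+1}j!$ for $m\le m_*$, and the series

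$$S(\tau)=\sum_{j\ge0}\frac{\tau^j}{j!}\int\mathcal G^jf\,d\Pi\tag{26}$$

converges for small $\tau$, locally uniformly in complex $(a,b)$. For real parameters it equals (8), by Taylor's formula.

Apply Lemma 2 to a compact convex neighbourhood of the given pair $(a,b)$ and of a real pair. By Vitali's theorem, $S_L(k)$ converges boundedly to (26) for $\epsilon k\to\tau\le\tau_0$, after decreasing $\tau_0$ if necessary. The identities (22) are algebraic, so

$$S(\tau)=\chi-2\pi ab\chi^2\tau+O(\tau^2).$$

The terms of (1) with $\epsilon|k|\le\tau_0$ therefore converge to a function of the form $\chi s-4ab\chi^2\log s+O(1)$.

For the remaining terms we use the positivity of the weight (3). Let $\Delta(\tau)=(1-|\tau|/\tau_0)_+$. The trigonometric polynomial $F(x)=\sum_k\Delta(\epsilon k)e^{i\epsilon kx}$ is nonnegative, by Poisson summation. Hence for every integer $k_0$,

$$\sum_k\Delta(\epsilon k-\epsilon k_0)|p_k|^2=\sum_{j,l}e^{i\epsilon k_0(x_j-x_l)}F(x_j-x_l)\le\sum_k\Delta(\epsilon k)|p_k|^2 .$$

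The average of the right side, multiplied by $\epsilon/L$, is bounded by Lemma 2 and by $\langle N^2\rangle=O(L^2)$. So $\epsilon\sum S_L(k)$ is uniformly bounded over every window of $\epsilon k$ of length $\tau_0$. The terms of (1) with $\epsilon|k|>\tau_0$ thus contribute $O(1)$, uniformly in $s$. This proves (11).

Finally, compare $-\log s$ with its chord over $[R,KR]$. At $s=\sqrt KR$ the chord lies higher by an amount that is independent of $R$ and tends to infinity with $K$. For large $K$, (11) therefore excludes concavity of $\Sigma_L^2$ on $[R,KR]$. By (1), $X_{2,L}>1$ somewhere in that interval. ∎

These results establish, for the gas (2), the mechanism proposed in Ref. [7]. Gaudin's gas is determinantal and has $X_2\le1$ at every distance. Every finite $b$ adds an attractive tail, and with it an overshoot at all large distances. The low-density amplitude $2ab$ is multiplied by exactly $\chi^2$. The overshoot persists arbitrarily close to GUE, because the limits $r\to\infty$ and $u\to\infty$ do not commute.

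The expected phase transition does not occur inside the family, since the pressure ${\rm Li}_2(z)/u$ is analytic at every density on both branches. A singularity appears only when the regularization of the anti-screened potential is removed. For $\eta\to0$ at unit density and fixed $\mu=-\gamma^{-2}$, Eq. (5) gives

$$\text{pressure}\sim\frac{\pi|\mu|\eta}6,\qquad\chi\sim\frac{|\mu|\eta}\pi\,e^{\pi/(|\mu|\eta)} .$$

The gas (2) is not the matrix ensemble of Refs. [2–5]: it has $\chi>1$, whereas that ensemble has $\chi=1$. On the complex branch we have proved the number variance law (11), but not the pointwise tail in (10). The anti-screened gas at $\beta=1$ is not covered.
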